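\documentclass[aps,notitlepage,nofootinbib,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\etaf}{\eta_{\rm f}}
\newcommand{\etas}{\eta_{\rm s}}
\newcommand{\kmax}{k_{\rm max}}
\newcommand{\ks}{k_{\rm s}}
\newcommand{\xic}{\xi_{\rm c}}
\newcommand{\xis}{\xi_{\rm s}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Necessity of a divergent dynamic length in amorphous solidification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady shear viscosity at a nonzero wavevector, $\eta(k)$, is
shown to be bounded by local static quantities, for general
interacting particles in contact with a heat bath. As long as these
quantities stay finite, the macroscopic viscosity cannot diverge
without a divergent length. The length grows at least as
$\eta(0)^{1/4}$ in general, and at least as $\eta(0)^{1/3}$ for
overdamped particles with hydrodynamic coupling. In the latter case
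$\eta(k)/\etaf\leq(128/3)G_\infty/(k_{\rm B}Tk^3)$ to leading order
in small $k$, where $\etaf$ is the solvent viscosity and $G_\infty$
the affine shear modulus. The exponents in both viscosity bounds, and
the constant $128/3$, are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Whether a liquid can become an amorphous solid with no length scale
diverging is an old question \cite{Review}. One place to look for such
a length is the steady, wavevector-dependent viscosity $\eta(k)$,
which in simulations becomes ever more sharply peaked at $k=0$ upon
cooling \cite{KimKeyes,FT2009}. Treating the material as a porous
medium, Diamant \cite{Diamant2014} proposed the dynamic length
\begin{equation}
  \xic=\xis[2\eta(0)/\eta(\kmax)]^{1/2},
\label{xic}
\end{equation}
where $\xis\sim\kmax^{-1}$ is a structural length. He argued that
$\eta(k)\sim k^{-z}$ with $z=2$ for $k\xic\gg1$, and made this
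exponent part of a criterion for arrest. He also concluded that $\xic$
need not diverge, because $\eta(\kmax)$ might grow in proportion to
$\eta(0)$.

Several other works point toward a divergence. A phenomenological
theory of the host fluid in a colloidal suspension gives a length
$\sim\eta(0)^{1/2}$ \cite{Diamant2024}. A cluster picture gives
$\eta(0)^{1/4}$ \cite{Furukawa2013}, and a generalized Maxwell
approximation gives a divergent range of stress correlations
\cite{Maier}. Closest to our subject is Furukawa's discovery, in
Newtonian simulations, that $\eta(k)$ is finite even in a glass or a
crystal \cite{Furukawa2021}. He found roughly $\eta(k)\sim k^{-3}$,
explained it by a scaling estimate of the momentum carried by
vibrating particles, and argued that the same mechanism operates in
supercooled liquids. These results rest on an ansatz, an approximation,
or a particular simulated system. Rigorous inequalities between time
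and length are known for spin models \cite{MS}, but they concern the
static point-to-set length and guarantee only that it grows as a power
of the logarithm of the relaxation time.

Here we prove upper bounds on $\eta(k)$ that hold however slow the
structural relaxation is. To our knowledge they are the first of their
kind. As in Ref.~\cite{Diamant2014}, the physical premise is that the
local static properties of the material remain regular through the
transition. We also require contact with a heat bath, which may be
weak.

\section{Steady response}
\label{sec_response}

We address three questions. (a) Can $\eta(k)$ diverge at $k\neq0$?
(b) How fast must the associated length grow? (c) What is $\eta(k)$
once particle motion is arrested?

Consider $N$ particles of mass $m$ in a periodic cube of volume
$V=L^3$, at density $n=N/V$ and temperature $T>0$ ($k_{\rm B}=1$).
Their positions $r$ and velocities $v$, written as $3N$-vectors, obey
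\begin{equation}
  m\dot v=-\nabla U-\Gamma(r)v+F+\mbox{thermal noise}.
\label{langevin}
\end{equation}
The case $m=0$ means Smoluchowski dynamics. The potential $U$ and the
symmetric, positive-definite friction matrix $\Gamma$ are smooth and
invariant under a common translation of all particles. Otherwise $U$
is arbitrary, and may describe a mixture or a bonded
network.\footnote{Repulsive singularities, as in the Lennard-Jones
potential, are allowed when the Gibbs weight removes the boundary
terms from integrations by parts. In a network, $U$ confines the
relative coordinates and only the common translation is periodic.}
Brackets denote equilibrium averages, with configurational weight
$\rho\propto e^{-U/T}$. Writing $M=\Gamma^{-1}$, we assume
\begin{equation}
  \Gamma\leq\gamma,\qquad M_{ii}\leq\mu,
\label{friction}
\end{equation}
where $M_{ii}$ is a $3\times3$ diagonal block and the constants do not
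depend on $N$.

One example is ordinary Langevin or Brownian dynamics,
$\Gamma=\gamma$. Another is a momentum-conserving composite, in which
each particle has friction $\gamma$ against an incompressible fluid of
viscosity $\etaf$, resolved up to a wavevector $\Lambda$:
\begin{equation}
  M_{ij}=\frac{\delta_{ij}}{\gamma}+\frac{1}{\etaf V}
  \sum_{0<|p|\leq\Lambda}\frac{\Pi_p}{p^2}e^{ip\cdot(r_i-r_j)},
\label{stokes}
\end{equation}
with $\Pi_p=1-\hat p\hat p$.

Apply a weak force proportional to $F_i=f(r_i)$, where
$f=\sqrt2\,\hat x\cos ky$. Let $P$ be the steady power that it
supplies, per squared amplitude, in linear response. The viscosity is
defined by
\begin{equation}
  \eta(k)=\frac{nN}{k^2P}.
\label{eta}
\end{equation}
By the Green--Kubo formula this is the quantity obtained in
simulations from the transverse current correlation. We take
$L\to\infty$ before $k\to0$.\footnote{Upper bounds hold for the upper
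limit in $L$, and lower bounds for the lower limit. If $\Gamma=\gamma$,
Eq.~(\ref{eta}) includes the substrate drag $n\gamma/k^2$, which is to
be subtracted before defining $\eta(0)$ and $\xi$. All upper bounds
survive the subtraction.} We measure the dynamic length by the width
of the peak,
\begin{equation}
  \xi^{-1}=\inf\{k>0:\ \eta(k)\leq\eta(0)/2\},
\label{xi}
\end{equation}
which presupposes no scaling form.

Call a $3N$-vector field $J(r)$ a {\it circulation} if
$\nabla\cdot(\rho J)=0$, that is, if $\av{J\cdot\nabla\phi}=0$ for
every function $\phi(r)$. For any circulation and any $\phi$,
\begin{align}
  P&\geq\frac{\av{F\cdot J}^2}{\av{J\cdot\Gamma J}
  +mT\sum_\alpha\av{\partial_\alpha J\cdot M\partial_\alpha J}},
\label{lower}\\
  P&\leq\av{(F-\nabla\phi)\cdot M(F-\nabla\phi)},
\label{upper}
\end{align}
where $\alpha$ runs over the $3N$ coordinates. These are versions of
the Thomson and Dirichlet principles; see
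Refs.~\cite{HP,LMS,Shapira} for related forms. Our contribution lies
in the trial fields, but we derive the inequalities for completeness.

Both follow from the existence of a field $J_*$ with
\begin{align}
  P&=\av{J_*\cdot\Gamma J_*}=\av{J_*\cdot(F-\nabla\phi)},
\label{id1}\\
  \av{F\cdot J}&=\av{J_*\cdot(\Gamma J+m\,v\cdot\nabla J)}.
\label{id2}
\end{align}
Indeed, one applies the Cauchy--Schwarz inequality to the right-hand
sides and averages over the Maxwell distribution.

For $m=0$, write the perturbed steady distribution as
$\rho(1+\phi_*/T)$. Its current is $\rho J_*$, where
$J_*=M(F-\nabla\phi_*)$. Stationarity makes $J_*$ a circulation, and
$P=\av{F\cdot J_*}$. Equations (\ref{id1}) and (\ref{id2}) follow
because circulations are orthogonal to gradients.

For $m>0$ the equilibrium generator is ${\cal A}+{\cal S}$, with
antisymmetric and symmetric parts
\begin{align*}
  {\cal A}&=v\cdot\nabla-m^{-1}\nabla U\cdot\nabla_v,\\
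  {\cal S}&=-m^{-1}(\Gamma v)\cdot\nabla_v
  +Tm^{-2}\,\nabla_v\cdot\Gamma\nabla_v.
\end{align*}
Let $h$ solve $-({\cal A}+{\cal S})h=F\cdot v$, and set
$J_*=\nabla_vh/m$. The Green--Kubo formula reads
$TP=\av{hF\cdot v}=-\av{h{\cal S}h}=T\av{J_*\cdot\Gamma J_*}$.
Gaussian integration by parts also gives
$\av{hF\cdot v}=T\av{J_*\cdot F}$. Replacing $F$ by $F-\nabla\phi$
replaces $h$ by $h+\phi$ and leaves $J_*$ unchanged, which proves
Eq.~(\ref{id1}). Next take $g=mJ\cdot v$. We have
$-{\cal S}g=J\cdot\Gamma v$ and, since $J\cdot\nabla U=T\nabla\cdot J$,
\[
  {\cal A}g=\sum_{\alpha\beta}
  (mv_\alpha v_\beta-T\delta_{\alpha\beta})\partial_\beta J_\alpha.
\]
Substituting in
$T\av{F\cdot J}=\av{gF\cdot v}=\av{h({\cal A}-{\cal S})g}$ and
integrating once by parts in $v$ proves Eq.~(\ref{id2}).

\section{Divergent dynamic length}
\label{sec_length}

A force with nonzero curl does work on a particle that moves around a
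closed loop, as in a Brownian vortex \cite{Sun}. Such loops require no
escape from a cage. This suggests the trial field
\begin{align}
  J_i&=\sqrt2\,\rho^{-1}\nabla_i\times(\hat z\rho\sin ky_i)\nonumber\\
  &=\sqrt2\,[k\hat x\cos ky_i+T^{-1}\sin(ky_i)\,\hat z\times\nabla_iU],
\label{trial1}
\end{align}
which is a circulation because each $\rho J_i$ is a curl. Define a
structural wavevector $\ks$ as the smallest number satisfying
\begin{align*}
  \av{|\nabla U|^2}&\leq NT^2\ks^2,\\
  \sum_\alpha\Big\langle\Big(\sum_i|\partial_\alpha\nabla_iU|\Big)^2
  \Big\rangle&\leq NT^2\ks^4.
\end{align*}
For short-range pair forces these are static averages over one
particle and its neighbors.

Averaging over common translations decouples the trigonometric factors
in Eq.~(\ref{trial1}) from the forces. Hence $\av{F\cdot J}=Nk$ and
$\av{J\cdot\Gamma J}\leq N\gamma(k^2+\ks^2)$. For the inertial term we
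use $Z\cdot MZ\leq\mu(\sum_i|Z_i|)^2$, which is the triangle
inequality for the norm defined by $M$. Differentiating
Eq.~(\ref{trial1}) produces three terms, and
$(a+b+c)^2\leq3(a^2+b^2+c^2)$ gives
\[
  \sum_\alpha\av{\partial_\alpha J\cdot M\partial_\alpha J}
  \leq6N\mu(k^4+k^2\ks^2+\ks^4).
\]
Equations (\ref{eta}) and (\ref{lower}) now answer question (a).
\begin{quote}
{\it For every system obeying Eqs.~(\ref{langevin}) and
(\ref{friction}), of any size, and for every allowed $k>0$,}
\end{quote}
\begin{equation}
  \eta(k)\leq\frac{n(k^2+\ks^2)}{k^4}
  \left[\gamma+6mT\mu(k^2+\ks^2)\right].
\label{bound4}
\end{equation}

No structural relaxation time appears on the right. Thus $\eta(\kmax)$
stays bounded through the transition, and the length of
Eq.~(\ref{xic}) grows at least as $\eta(0)^{1/2}$. The alternative
left open in Ref.~\cite{Diamant2014}, in which the viscosity diverges
on all scales together, cannot occur.

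For $k\leq\ks$, Eq.~(\ref{bound4}) gives $\eta(k)\leq\etas(\ks/k)^4$,
where $\etas=2n\gamma/\ks^2+24nmT\mu$. Therefore, whenever
$\eta(0)\geq2\etas$,
\begin{equation}
  \xi\geq\ks^{-1}\left[\frac{\eta(0)}{2\etas}\right]^{1/4}.
\label{xi4}
\end{equation}
If the friction is weakened, $\Gamma\to\epsilon\Gamma$, then $\etas$
grows only as $1/\epsilon$. The length still diverges when the bath is
gradually removed, provided that $\epsilon\eta(0)\to\infty$.

Hard spheres have infinite $\ks$, but for $m=0$ a small change covers
them. Let $\delta_i$ be the gap between sphere $i$ and the nearest
other sphere, and take
$J_i=\sqrt2\,\nabla_i\times(\hat z\delta_i\sin ky_i)$. This field is
orthogonal to gradients because $\delta_i$ vanishes at contact. Since
$|\nabla_i\delta_i|=1$ almost everywhere, the same calculation gives
\begin{equation}
  \eta(k)\leq
  n\gamma\,\frac{1+k^2\av{\delta^2}}{k^4\av{\delta}^2},
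\end{equation}
with the averages taken also over particles.

Momentum conservation makes collective loops cheaper than
single-particle ones, and leads to a stronger bound. For the rest of
this section let $m=0$. Call $w(x)$ a {\it smooth flow} if it is
divergence-free and contains only wavevectors $0<|q|\leq\Lambda$.
Write $X_w=(w(r_1),\ldots,w(r_N))$. Our only assumption on the friction
is that, for every configuration and every smooth flow,
\begin{equation}
  X_w\cdot\Gamma X_w\leq\etaf\int|\nabla w|^2.
\label{viscous}
\end{equation}
The composite satisfies it. The Legendre transform of
Eq.~(\ref{stokes}) is a minimum over smooth flows,
\[
  v\cdot\Gamma v=\min_w\Big[\gamma|v-X_w|^2+\etaf\int|\nabla w|^2\Big],
\]
and one sets $v=X_w$.

The static input is the smallest constant $G_\infty$ for which all
smooth flows obey
\begin{equation}
  \frac{\av{(X_w\cdot\nabla U)^2}}{T}
  =\av{X_w\cdot\nabla\nabla U\cdot X_w}\leq G_\infty\!\int|\nabla w|^2.
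\label{G}
\end{equation}
The equality is an integration by parts. Its extra term,
$nT\int\nabla\cdot(w\cdot\nabla w)$, vanishes. Thus $G_\infty$ is the
configurational infinite-frequency shear modulus \cite{ZM}, maximized
over $|q|\leq\Lambda$. The translation average of $|w(r_i)-w(r_j)|^2$
is at most $V^{-1}\int|r_{ij}\cdot\nabla w|^2$. For a pair potential
$\varphi$ it follows that
$G_\infty\leq V^{-1}\sum_{i<j}\av{r_{ij}^2\|\nabla\nabla\varphi\|}$,
an integral over the pair distribution.

Let $w_a$ be the real sine and cosine modes spanning the smooth flows,
with wavenumbers $q_a$ and $\int w_a\cdot w_b=V\delta_{ab}$. Take
$k\leq\Lambda$, so that $f$ is a smooth flow. Put $X_a=X_{w_a}$ and
$s_a=-X_a\cdot\nabla U/T$, and define
\begin{align*}
  \Omega_{ab}&=\frac1{2V}\int f\cdot
  (w_a\cdot\nabla w_b-w_b\cdot\nabla w_a)\\
  &=-\frac1{2V}\int(\nabla\times f)\cdot(w_a\times w_b),\\
  A_{ab}&=\frac{\Omega_{ab}}{q_a^2q_b^2},\qquad
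  \lambda=\sum_{ab}\frac{\Omega_{ab}^2}{q_a^2q_b^2}.
\end{align*}
The collective trial field is
\begin{equation}
  \rho J^\beta=\sum_{\alpha,a,b}A_{ab}\,
  \partial_\alpha(\rho X_a^\alpha X_b^\beta).
\label{trial2}
\end{equation}
The right-hand side is the divergence of an antisymmetric tensor, so
$J$ is a circulation. Expanding the derivative, we find $J=X_W$, with
the configuration-dependent flow
\[
  W=\bar w+\sum_{ab}A_{ab}s_aw_b,\qquad
  \bar w=\sum_{ab}A_{ab}\,w_a\cdot\nabla w_b.
\]
The field $\bar w$ is a sum of curls. The linear map $f\mapsto\bar w$
is symmetric and commutes with translations and with the reflection
$z\to-z$. It is therefore real and diagonal on the two transverse
polarizations of wavevector $k\hat y$. Projection on $f$ then gives
$\bar w=\lambda f$. In particular $W$ is a smooth flow, and
Eq.~(\ref{viscous}) applies to it.

Since the one-particle density is uniform, integration by parts gives
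\[
  \av{F\cdot J}=-n\sum_{ab}A_{ab}\int w_b\cdot(w_a\cdot\nabla)f
  =N\lambda.
\]
Using $\av{s_a}=0$, and Eq.~(\ref{G}) for each flow
$\sum_aA_{ab}w_a$, we obtain
\begin{align*}
  \av{J\cdot\Gamma J}&\leq\etaf V\Big[k^2\lambda^2+\sum_bq_b^2
  \Big\langle\Big(\sum_aA_{ab}s_a\Big)^2\Big\rangle\Big]\\
  &\leq\etaf V\left[k^2\lambda^2+G_\infty V\lambda/T\right].
\end{align*}
No correlation function has been factorized. Equation (\ref{lower})
yields
\begin{equation}
  \eta(k)\leq\etaf\left[1+\frac{G_\infty V}{Tk^2\lambda}\right].
\label{finite}
\end{equation}

It remains to compute $\lambda$, which depends only on geometry. Let
$E=\hat x\hat y-\hat y\hat x$ and $p=k\hat y-q$. Passing to complex
modes and summing over polarizations gives $\lambda/V\to k^2I_\Lambda/4$
as $L\to\infty$, where
\[
  I_\Lambda=\int_{|q|,|p|\leq\Lambda}\frac{d^3q}{(2\pi)^3}
  \frac{{\rm Tr}(E\Pi_qE^{\rm T}\Pi_p)}{q^2p^2}.
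\]
Now $\Pi_q/q^2$ is the transform of the Oseen tensor
$(1+\hat r\hat r)/(8\pi r)$. At wavevector $k\hat y$ the transforms of
$1/r^2$ and $\hat r_z^2/r^2$ are $2\pi^2/k$ and $\pi^2/k$. Without the
cutoff, therefore,
\begin{equation}
  I_\infty=\int d^3r\,e^{iky}\,\frac{4-2\hat r_z^2}{64\pi^2r^2}
  =\frac{3}{32k}.
\label{I}
\end{equation}
In the region removed by the cutoff, both $|q|$ and $|p|$ exceed
$\Lambda-k$. The trace lies between 0 and 2, and
$2/(q^2p^2)\leq q^{-4}+p^{-4}$. Hence
$0\leq I_\infty-I_\Lambda\leq1/[\pi^2(\Lambda-k)]$. For
$k\leq\Lambda/4$ this is less than $3kI_\infty/(2\Lambda)$, and we
reach the second bound.
\begin{quote}
{\it For overdamped dynamics obeying Eq.~(\ref{viscous}), in the
large-system limit and for $k\leq\Lambda/4$,}
\end{quote}
\begin{equation}
  \frac{\eta(k)}{\etaf}\leq1+\frac{128}{3}\,\frac{G_\infty}{Tk^3}
  \left(1-\frac{3k}{2\Lambda}\right)^{-1}.
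\label{bound3}
\end{equation}

In terms of the Maxwell time $\tau=\eta(0)/G_\infty$,
Eqs.~(\ref{xi}) and (\ref{bound3}) imply, as $\tau\to\infty$,
\begin{equation}
  \xi^3\geq\frac{3}{256}\,\frac{T\tau}{\etaf}\,[1-o(1)].
\label{xi3}
\end{equation}
Up to a universal factor, the Maxwell time cannot exceed
$\etaf\xi^3/T$, the time in which a body of size $\xi$ diffuses over
its own size in the pure solvent. Equations (\ref{xi4}) and
(\ref{xi3}) answer question (b).

\section{Arrested states}
\label{sec_arrest}

We turn to question (c), whose answer also shows that the viscosity
bounds are optimal. By an arrested state we mean one in which
\[
  r_j=R_j+c+u_j,\qquad \sum_ju_j=0,
\]
with fixed sites $R_j$, a common translation $c$, and single-valued
displacements whose mean square $\Delta^2=N^{-1}\sum_j\av{|u_j|^2}$ is
bounded as $N\to\infty$. It is convenient to use
$F_j=\hat xe^{iky_j}$. Its real and imaginary parts each supply the
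power $P/2$. Equation (\ref{upper}) then reads
$P\leq\av{\bar Y\cdot MY}$, with $Y=F-\nabla\phi$ and complex $\phi$.

First let $\Gamma=\gamma$, with any mass. Put
$e_j=e^{ik(R_{jy}+c_y)}$ and $e_0=N^{-1}\sum_je_j$. Assume that $k$ is
not at a Bragg peak, so that $e_0\to0$. The choice
$\phi=\sum_je_ju_{jx}$ gives
\[
  Y_j=\hat x\,[e_j(e^{iku_{jy}}-1)+e_0]-ik\hat y\,\phi/N.
\]
Since $|\phi|^2\leq N\sum_ju_{jx}^2$, we have
$\av{|Y|^2}\leq Nk^2\Delta^2+o(N)$. Consequently
\begin{equation}
  \eta(k)\geq\frac{n\gamma}{\Delta^2k^4}.
\label{arrest4}
\end{equation}
Together with Eq.~(\ref{bound4}), this fixes $z=4$ for every arrested
state with finite $\ks$ under Langevin or Brownian dynamics.

Next take $m=0$ and the mobility (\ref{stokes}). Let the $R_j$ form a
cubic lattice of spacing $\ell$, with $L/\ell$ odd and
$\Lambda\leq\pi/(2\ell)$. Join neighbors by Gaussian springs,
$U=(\kappa/2)\sum_{\rm bonds}|r_{ij}|^2$. The shear modulus is
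$G=\kappa/\ell$. We shall show that, as $k\to0$,
\begin{equation}
  G-o(1)\leq\frac{3}{128}\,\frac{Tk^3\eta(k)}{\etaf}\leq G+nT+o(1).
\label{arrest3}
\end{equation}
Thus $z=3$. Since $nT/G$ can be made arbitrarily small, no smaller
constant can replace $128/3$ in Eq.~(\ref{bound3}).

Equipartition makes $\kappa\sum_{\rm bonds}\av{r_{ij}r_{ij}}$ equal to
$N\kappa\ell^2+(N-1)T$ times the unit tensor. The translation average
stated below Eq.~(\ref{G}) then gives $G_\infty\leq G+nT$, which proves
the right-hand inequality.

For the left-hand one we construct $\phi$. The normalized lattice
modes $u_q$, $q\neq0$, are Gaussian, with variance $nT/(Gq^2)+O(1)$ per
component. Apart from the phase $e^{ikc_y}$, the part of $F$ linear in
$u$ is $(Ku)_j=ike^{ikR_{jy}}u_{jy}\hat x$. Let
$K_\pm=(K\pm K^{\rm T})/2$, and let $\Pi$ multiply lattice modes by
$\Pi_q$, with $\Pi_0=0$. The matrix
\[
  S=K_++\Pi K_-(1-\Pi)-(1-\Pi)K_-\Pi
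\]
is symmetric and satisfies $\Pi(K-S)=\Pi K_-\Pi$. Choose
$\phi=e^{ikc_y}\phi_0$, where
$\phi_0=\sum_je^{ikR_{jy}}u_{jx}+\frac12u\cdot Su$. Omitting the common
phase, we have
\begin{equation}
  Y_j=e^{ikR_{jy}}[\hat x(e^{iku_{jy}}-1-iku_{jy})+k\zeta_j]+Y_0.
\label{Y}
\end{equation}
Here $k\zeta_j=e^{-ikR_{jy}}[(K-S)u]_j$, so $\zeta$ is obtained from
$u$ by a Fourier multiplier bounded uniformly in $k$. The uniform
force is $Y_0=N^{-1}[\sum_j(Su)_j-ik\hat y\phi_0]$, and we treat it
last.

The term $\delta_{ij}/\gamma$ of the mobility contributes $O(Nk^2)$ to
$\av{\bar Y\cdot MY}$. The fluid term involves the sums
\begin{align}
  \sum_j(Y_j-Y_0)&e^{-ip\cdot(R_j+u_j)}=\sqrt N\,[(K-S)u]_p\nonumber\\
  &+\sum_je^{-i(p-k\hat y)\cdot R_j}H(u_j,\zeta_j),
\label{split}
\end{align}
where
\[
  H=\hat x(e^{iku_y}-1-iku_y)e^{-ip\cdot u}+k\zeta(e^{-ip\cdot u}-1).
\]
The transverse projection of the first term in Eq.~(\ref{split}) is
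$\sqrt N(ik/2)\Pi_pE\Pi_qu_q$, now with $q=p-k\hat y$. By
Eq.~(\ref{I}), its contribution is
\begin{equation}
  \frac{NnT}{\etaf G}\,\frac{k^2}{4}\,[I_\infty+O(1)]
  =\frac{3NnTk}{128\,\etaf G}+O(Nk^2).
\label{main}
\end{equation}

To bound the second term, let $\chi_j$ collect $u_j$ and the real and
imaginary parts of $\zeta_j$. This is a stationary Gaussian field.
Its covariance ${\cal C}_{ij}$ has a spectrum bounded by $C\sigma(q)$,
where $\sigma=1/(q^2+L^{-2})$ and $C$ denotes constants independent of
$k$, $p$, and $L$. Direct differentiation gives
$|\av{\nabla^lH}|\leq\varepsilon C^l$ for all $l\geq0$, with
$\varepsilon=Ck(k+|p|)$. We use the Hermite expansion
\[
  \av{\bar H(\chi_i)H(\chi_j)}=\sum_{l\geq0}\frac1{l!}
  \av{\nabla^l\bar H}\cdot{\cal C}_{ij}^{\otimes l}\cdot\av{\nabla^lH}.
\]
For $l\geq1$ the transform of the $l$th term is at most
$\varepsilon^2C^l\sigma^{*l}(q)/l!$, with convolutions normalized by
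$1/N$. In $\sigma*\sigma(q)$ one of the two wavevectors has length at
least $|q|/2$, and $N^{-1}\sum_q\sigma\leq C$ in three dimensions.
Hence $\sigma*\sigma\leq C\sigma$, and summing the series gives
\begin{equation}
  \Big\langle\Big|\sum_je^{-iq\cdot R_j}H(\chi_j)\Big|^2\Big\rangle
  \leq CN\varepsilon^2[\sigma(q)+N\delta_{q,0}].
\label{spectral}
\end{equation}
The second term of Eq.~(\ref{split}) therefore contributes at most
\[
  CNk^2\Big[1+\int_{|p|\leq\Lambda}
  \frac{(k+|p|)^2\,d^3p}{p^2|p-k\hat y|^2}\Big]=O(Nk^2).
\]

Finally, $Y_0$ contributes at most $\av{|Y_0|^2\Theta}$, where
\[
  \Theta=\frac N\gamma+\frac1{\etaf V}\sum_{0<|p|\leq\Lambda}
  \frac1{p^2}\Big|\sum_je^{-ip\cdot r_j}\Big|^2\leq CN^2.
\]
Equation (\ref{spectral}), applied to $e^{-ip\cdot u}$ with
$\varepsilon=1$, gives $\av\Theta=O(NL)$. At fixed $k\neq0$, $\phi_0$
has zero mean and variance $O(N)$, while $\sum_j(Su)_j$ is $\sqrt N$
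times a single mode. Thus $Y_0$ is a quadratic polynomial in Gaussian
variables with mean square $O(N^{-1})$, and so
$\av{|Y_0|^4}=O(N^{-2})$. The Cauchy--Schwarz inequality gives
$\av{|Y_0|^2\Theta}=O(\sqrt{NL})=o(N)$.

By the same inequality, the cross terms are $O(Nk^{3/2})+o(N)$. Hence
$P$ is bounded by Eq.~(\ref{main}) up to corrections of this order,
which completes the proof of Eq.~(\ref{arrest3}).

In neither Eq.~(\ref{arrest4}) nor Eq.~(\ref{arrest3}) does the
arrested material have the exponent $z=2$ of
Ref.~\cite{Diamant2014}. That exponent corresponds to a finite
mobility $P/N$ as $k\to0$. It is appropriate for a host fluid seeping
through a matrix \cite{Diamant2024}, but not for the matrix in these
cases. Our results also refine those of Ref.~\cite{Furukawa2021}. A
finite $\eta(k)$ in a solid does not require inertia, and its exponent
depends on the dynamics: the same network has $z=3$ with hydrodynamic
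coupling and $z=4$ without it.

\section{Conclusion}

These inequalities do not say whether, or why, $\eta(0)$ diverges.
They do not cover strictly Newtonian dynamics, since
Eq.~(\ref{bound4}) becomes empty at zero friction. The optimality that
we proved concerns the bounds on $\eta(k)$. In a particular liquid
$\xi$ may grow faster than required, and an intermediate $k^{-2}$
range is not excluded.

Within this scope the three questions have the following answers.
(a) The viscosity at $k\neq0$ is bounded by local static averages and
bare friction coefficients. As long as these remain finite and $T>0$,
a divergent $\eta(0)$ entails divergent $\xic$ and $\xi$. (b) The
length $\xi$ grows at least as $\eta(0)^{1/4}$. For overdamped
hydrodynamic coupling it grows at least as $(T\tau/\etaf)^{1/3}$, with
an explicit universal coefficient. (c) Arrest implies $z=4$ under
Langevin or Brownian dynamics. With hydrodynamic coupling the exponent
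cannot exceed 3, and an elastic network attains this value.

Every quantity in Eq.~(\ref{bound3}) is available in a simulation, so
the bound can be tested without fitting. It also constrains theories,
since any approximation in which $\eta(k)$ is proportional to the
structural relaxation time at fixed $k$ must eventually violate it.
Finally, the bounds are saturated by solids in which nothing
rearranges. Growth of the viscous length is therefore not, on its own,
evidence of growing dynamic heterogeneities.

\end{document}
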